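\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\title{Paley Graphs of Sublinear Sphericity and Sign Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\em sphericity} of a graph is the least dimension of a Euclidean space in which its
vertices can be placed so that adjacency means distance less than one. Almost all graphs have
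linear sphericity, and Bilu and Linial conjectured that Paley graphs do too. We disprove this
conjecture.\\
There is an absolute constant $c>0$ such that, for every odd square prime power $q$, the Paley
graph of order $q$ has sphericity $O(q^{1-c})$ (Theorem \ref{square}). More generally, for fixed
$k$, a power saving holds for every Cayley graph of $\F_r^k$ whose generating set is closed under
multiplication by nonzero scalars (Theorem \ref{lines}). The {\em sign rank} of the Paley matrix
enjoys a power saving in every fixed extension degree greater than one (Theorem \ref{signrank}).\\
The conjecture fails for prime orders as well: for every $\eps>0$, the Paley graph of order $p$
has sphericity at most $\eps p$ for a positive proportion of the primes $p$ (Theorem \ref{prime}).
\end{abstract}

{\em Keywords:} Sphericity, Paley Graph, Sign Rank, Matrix Rigidity, Gauss Sums.

\section{Introduction}
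How many dimensions does it take to record which pairs of points are near each other and which
are far apart? The data form a graph $G$, and the answer is its {\em sphericity} $\Sph(G)$,
introduced by Maehara \cite{Mae}. This is the least $d$ for which the vertices can be mapped into
$\R^d$ so that two of them are adjacent exactly when their images are at distance less than one.
A lower bound on sphericity is also a lower bound for embeddings that preserve the order among
distances, and this is what led Bilu and Linial \cite{BL} to look for explicit graphs of large
sphericity.

Almost all graphs on $n$ vertices have sphericity $\Omega(n)$, and so does the complete bipartite
graph $K_{n/2,n/2}$ \cite{RRSa,RRSb}. Bilu and Linial proved a spectral lower bound, and showed
that for $n/2$-regular graphs it is linear only near the complete bipartite graph. They
conjectured that linear sphericity is nevertheless shared by more complicated explicit graphs,
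and named the Paley graph $P_q$, for which their bound gives $\Omega(\sqrt q)$. A parallel gap
exists for {\em sign rank}, the parameter that governs unbounded error communication complexity
\cite{PS}. Almost all sign matrices have linear sign rank \cite{AFR}, while Forster's theorem
\cite{For} gives $\Omega(\sqrt q)$ for the Paley matrix. (See \cite{HHPTZ} for the available lower
bound methods.) For the Sylvester--Hadamard matrices it is easy to save a power in the sign rank,
because they are tensor powers. Paley matrices come with no such structure, and we know of no
earlier $o(q)$ bound on either parameter along any sequence of orders $q$.

Here we show that the conjecture is false. In section \ref{sec-ext} we prove that
\[
\Sph(P_q)=O(q^{1-c})\qquad\mbox{whenever $q$ is a square,}
\]
where $c>0$ is an absolute constant. The proof starts from the discovery of Alman and Williams
\cite{AW} and of Dvir and Liu \cite{DL} that highly symmetric matrices are not {\em rigid}: their
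rank drops after a small number of entries are changed. This alone gives no sublinear bound on
sphericity or sign rank, since the changed entries may have the wrong sign, and we are allowed no
errors. Our main observation is that the errors can be confined to few directions of the affine
plane $\F_q$, and that each direction can be repaired at the cost of $\sqrt q$ dimensions. A
second step makes the repaired matrix positive semidefinite. The tools are prepared in sections
\ref{sec-def} and \ref{sec-circ}. A variant of the repair step bounds the sign rank of the Paley
matrix over $\F_{r^k}$ for every fixed $k\ge2$.

One may suspect that subfields are to blame, and that the conjecture should be read for prime
orders only. In section \ref{sec-prime} we refute this reading too, by a different method.
For every $\eps>0$ we show that
\[
\Sph(P_p)\le\eps p\qquad\mbox{for a positive proportion of the primes $p$.}
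\]
The embedding uses few additive characters of $\F_p$. It works when finitely many Gauss sums have
suitable arguments, and Hecke's equidistribution theorem supplies primes for which they do.

\section{Sphericity and Sign Patterns}\label{sec-def}
\subsection{Definitions}
The {\em sign matrix} $M(G)$ of a graph $G$ has entry $1$ in position $(x,y)$ if $x=y$ or $x$ and
$y$ are adjacent, and $-1$ otherwise. The {\em sign rank} of a $\pm1$ matrix $M$ is the least rank
of a real matrix $Q$ with $M_{xy}Q_{xy}>0$ for all $x,y$.

For an odd prime power $q$, let $\chi$ be the quadratic character of $\F_q$. The {\em Paley matrix}
$M_q$ has entries $\chi(x-y)$ off the diagonal, and $1$ on it. When $q\equiv1\pmod 4$ it is the sign
matrix of a graph, the {\em Paley graph} $P_q$.

Let $X$ be a matrix whose rows and columns are indexed by a finite abelian group $A$. It is a
{\em circulant} if $X_{xy}$ depends only on $x-y$. In that case its rank is the number of nonzero
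Fourier coefficients of its first column. We say that $X$ is {\em supported on} a set
$B\subseteq A$ if $X_{xy}=0$ whenever $x-y\notin B$.

A real square matrix $X$ {\em vanishes on} a subspace $U$ if $u^TXu'=0$ for all $u,u'\in U$. The rank
of such a matrix is at most twice the codimension of $U$. Finally, $\one_H$ is the indicator vector
of a set $H$, and $e(t)=e^{2\pi it}$.

\subsection{A Perturbation Lemma}
It is convenient to build an embedding in two layers. A positive semidefinite matrix takes care of
a few signs, and a second matrix, which need not be semidefinite, takes care of the rest.

\begin{lemma}\label{perturb}
Let $M=M(G)$, and let $P,L$ be real symmetric matrices such that:
\begin{enumerate}
\item $P$ is positive semidefinite, and $M_{xy}P_{xy}\ge0$ for all $x,y$.
\item $M_{xy}L_{xy}>0$ whenever $P_{xy}=0$.
\item $L$ vanishes on the kernel of $P$.
\end{enumerate}
Then $\Sph(G)$ and the sign rank of $M$ are both at most $\rank P$.
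\end{lemma}
\begin{proof}
In an orthonormal basis adapted to the image and the kernel of $P$,
\[
P=\begin{pmatrix}P_1&0\\0&0\end{pmatrix},\qquad
L=\begin{pmatrix}L_1&L_2\\L_2^T&0\end{pmatrix},
\]
with $P_1$ positive definite. For large $t$ the matrix $tP_1+L_1$ is positive definite, and its
inverse tends to zero as $t\to\infty$. By taking the Schur complement we see that
\[
Q_t=\begin{pmatrix}tP_1+L_1&L_2\\L_2^T&L_2^T(tP_1+L_1)^{-1}L_2\end{pmatrix}
\]
is positive semidefinite, of the same rank $d$ as $P$. Since $Q_t-(tP+L)\to0$, the first two
assumptions show that in the original basis $Q_t$ has sign pattern $M$, once $t$ is large.
Write $Q_t$ as the Gram matrix of vectors $v_x\in\R^d$. They are nonzero, because the diagonal
of $Q_t$ is positive. Map $x$ to $v_x/(\sqrt2\,\|v_x\|)$. The squared distance between the images of
$x$ and $y$ is $1-\langle v_x,v_y\rangle/(\|v_x\|\|v_y\|)$, which is less than $1$ on edges and greater
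than $1$ on non-edges.
\end{proof}

Taking $P=I$ and $L=M$ recovers the fact that sphericity never exceeds the number of vertices.

\section{Circulants Modulo Low Rank}\label{sec-circ}
Rigidity was introduced by Valiant \cite{Val}. Alman and Williams \cite{AW} showed that the
Walsh--Hadamard matrix is not rigid, and Dvir and Liu \cite{DL} did the same for circulants over
every finite abelian group, with a power saving in the rank for $\Z_p^a$ when $p$ is fixed. Kivva
\cite{Kiv} treats general Kronecker products. More recently, Sinai \cite{Sin} combined small
Fourier matrices through the Chinese remainder theorem to approximate the trigonometric system
in $L_p$, $p<2$, and Malykhin \cite{Mal} obtained approximations in the mean with a power saving in
the rank, for circulants as well.

This section is a variation on that line of work. We need the changed entries to lie on few
diagonals, and we need one subspace that serves all circulants, so we give a full proof. The use of
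polynomial interpolation on a window of typical values comes from \cite{AW}. The passage from the
Fourier matrix to circulants, and from one group to a larger one, comes from \cite{DL}.

\begin{definition}
Let $A$ be a finite abelian group, $V$ a subspace of $\R^A$, and $B\subseteq A$ a set with $B=-B$.
The pair $(V,B)$ {\em localizes} $A$ if for every real circulant $T$ there is a real matrix $S$,
supported on $B$, such that $T-S$ vanishes on $V^\perp$.
\end{definition}

\subsection{Products of Many Groups}
\begin{lemma}\label{product}
Let $\Gamma=\Z_{m_1}\times\dots\times\Z_{m_s}$ and $\delta>0$. Let $B$ consist of the elements with at
most $4\delta s$ nonzero coordinates. Then $(V,B)$ localizes $\Gamma$ for some $V$ with
$\dim V\le2|\Gamma|\exp(-2\delta^2s/9)$.
\end{lemma}
\begin{proof}
Let $F_\nu=(m_\nu^{-1/2}e(xy/m_\nu))_{x,y}$ be the Fourier matrix of $\Z_{m_\nu}$. It is unitary and
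symmetric, and $F_\nu^4=I$. Its spectral projections are Hermitian, and being polynomials in $F_\nu$
they are also symmetric, hence real. So there is a real symmetric matrix $K_\nu$ which acts as
multiplication by $h$ on the $i^h$-eigenspace of $F_\nu$, for $h=0,1,2,3$. Put
\[
F=F_1\otimes\dots\otimes F_s,\qquad
K=\sum_{\nu=1}^s I\otimes\dots\otimes K_\nu\otimes\dots\otimes I .
\]
Tensor products of eigenvectors of the $K_\nu$ form a real orthonormal basis of $\R^\Gamma$. On such
a vector $K$ has an eigenvalue $h=h_1+\dots+h_s$, and $F$ has the eigenvalue $i^h$. If the basis
vector is chosen uniformly at random, the $h_\nu$ are independent and lie in $[0,3]$. Let $\mu$ be the
mean of $h$, and let $V$ be spanned by the basis vectors with $|h-\mu|\ge\delta s$. Hoeffding's
inequality gives the bound on $\dim V$.

The open interval $(\mu-\delta s,\mu+\delta s)$ contains at most $\lceil2\delta s\rceil$ integers. Choose
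a complex polynomial $R$ of degree less than $2\delta s$ with $R(h)=i^h$ at all of them. Then
$Fu=R(K)u$ for $u\in V^\perp$. A circulant can be written as $T=F^*DF$ with $D$ diagonal, so
\[
u^TTu'=(Fu)^*D(Fu')=u^T\,R(K)^*DR(K)\,u'\qquad(u,u'\in V^\perp).
\]
Now $K_{xy}=0$ whenever $x$ and $y$ differ in more than one coordinate. Therefore $R(K)^*DR(K)$ is
supported on $B$, and we let $S$ be its real part.
\end{proof}

\subsection{The Additive Group of a Finite Field}
The saving in Lemma \ref{product} depends only on the number of factors. This lets us handle
large characteristic too.

\begin{lemma}\label{local}
For every $0<\gamma<1$ there is $c>0$ with the following property. For every prime $p$ and every
$a\ge1$, the group $A=\Z_p^a$, of order $N=p^a$, is localized by a pair $(V,B)$ with
\[
\dim V\le2N^{1-c},\qquad |B|\le N^\gamma .
\]
\end{lemma}
\begin{proof}
We first fix constants that depend only on $\gamma$. Let $\delta=\gamma/20$ and
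$j=\lceil14/\delta^2\rceil$. Choose $z\ge2^{1/\delta}$ such that $[\sqrt z,z]$ contains $j$ distinct odd
primes, and let $m$ be their product. Set $b=(m+1)/2$, so that $b\ge16$, and $p_0=b^{\log_2b}$.

Suppose that $p\le p_0$. Fix $0<\delta'<1/4$ with $(ep_0/4\delta')^{4\delta'}\le2^\gamma$, and apply
Lemma \ref{product} to $A$ with parameter $\delta'$. Then
\[
|B|\le p^{4\delta'a}\sum_{l\le4\delta'a}\binom al\le\Big(\frac{ep_0}{4\delta'}\Big)^{4\delta'a}\le N^\gamma,
\]
and $\dim V\le2N^{1-c}$ with $c=2\delta'^2/(9\ln p_0)$.

Suppose now that $p>p_0$, and let $\ell=\lceil\log_bp\rceil$. Expand each coordinate of $x\in A$, viewed
as an integer in $[0,p)$, into $\ell$ digits in base $b$. Reading the digits modulo $m$ gives an
injection
\[
\iota:A\to\Gamma=\Z_m^{\ell a}.
\]
The difference of two digits lies between $-(b-1)$ and $b-1$, and these $m$ integers are distinct
modulo $m$. Define $\pi:\Gamma\to A$ by lifting every entry to this range and evaluating the resulting
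base $b$ expansions modulo $p$. Then $\pi(-y)=-\pi(y)$, and $\pi(\iota(x)-\iota(y))=x-y$.

By the Chinese remainder theorem, $\Gamma$ is a product of $s=j\ell a$ cyclic groups with orders in
$[\sqrt z,z]$. Let $(V',B')$ be the pair given by Lemma \ref{product} for this product and for
$\delta$. Put $V=\{v\circ\iota:v\in V'\}$ and $B=\pi(B')$. The circulant of a function $f$ on $A$ is the
restriction to $\iota(A)$ of the circulant of $f\circ\pi$ on $\Gamma$. A vector in $V^\perp$,
transported to $\iota(A)$ and extended by zero, is orthogonal to $V'$. Hence $(V,B)$ localizes $A$.

It remains to count. Since $p>p_0$ we have $b\le2^\ell$, so
$m^\ell\le2^\ell b^\ell\le2^\ell bp\le4^\ell p$. Also $4^\ell\le b^{\ell/2}\le b^{\ell-1}<p$. Thus
$|\Gamma|\le4^{\ell a}N\le N^2$. As $2\delta^2j/9\ge3$,
\[
\dim V\le2\cdot4^{\ell a}Ne^{-3\ell a}\le2Ne^{-\ell a}\le2N^{1-1/\ln b},
\]
and
\[
|B|\le2^sz^{4\delta s}\le z^{5\delta s}\le|\Gamma|^{10\delta}\le N^\gamma .\qedhere
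\]
\end{proof}

\section{Paley Graphs over Extension Fields}\label{sec-ext}
\subsection{Square Order}
\begin{theorem}\label{square}
There is an absolute constant $c>0$ such that $\Sph(P_q)=O(q^{1-c})$ for every odd prime power $q$
that is a square. The implied constant is absolute as well.
\end{theorem}

If $q=r^2$, then every element of $\F_r$ is a square in $\F_q$. So adjacency in $P_q$ depends only
on the direction of $x-y$ in the plane $\F_q\cong\F_r^2$. This is the only property that we use, and
Theorem \ref{square} is a special case of the next result. By a {\em direction} in $\F_r^k$ we
mean a one-dimensional subspace.

\begin{theorem}\label{lines}
For every $k\ge2$ there are $c_k,C_k>0$ with the following property. Let $r$ be a prime power and
$\Theta$ any set of directions in $\F_r^k$. Let $G$ be the graph on the $n=r^k$ points of $\F_r^k$ in
which distinct $x,y$ are adjacent iff $x-y$ lies in a member of $\Theta$. Then $\Sph(G)$ and the
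sign rank of $M(G)$ are at most $C_kn^{1-c_k}$.
\end{theorem}
\begin{proof}
Suppose that $\Theta$ does not span $\F_r^k$. Then the components of $G$ have at most $r^{k-1}$
vertices each. Embed them separately in dimension $r^{k-1}$, and translate them far apart. The
matrix with entries $1-\|\phi(x)-\phi(y)\|^2$, where $\phi$ is this embedding, shows that the sign
rank is at most $r^{k-1}+2$. So we may assume that $\Theta$ spans, and choose coordinates in which
all $k$ axes belong to $\Theta$.

Let $A=\Z_p^a$ be the additive group of $\F_r$, let $M=M(G)$, and set $\gamma=1/(2k+2)$. By Lemma
\ref{local}, $A$ is localized by a pair $(V_0,B)$ with $\dim V_0\le2r^{1-c}$ and $|B|\le r^\gamma$,
where $c>0$ depends only on $k$.

We enlarge $V_0$ slightly. Define $l$ by $p^l\le r^\gamma<p^{l+1}$, put $h=\lceil r^\gamma/p^l\rceil\le p$,
and let
\[
H=\Z_p^l\times\{0,\dots,h-1\}\times\{0\}^{a-l-1}\subseteq A .
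\]
Then $r^\gamma\le|H|\le2r^\gamma$ and $|H-H|\le4r^\gamma$. Moreover, $A$ is covered by at most
$2r/|H|\le2r^{1-\gamma}$ translates $H_1,H_2,\dots$ of $H$. Let $V$ be the span of $V_0$ and the vectors
$\one_{H_\nu}$, and let $U=V^\perp$. Set
\[
D=(H-H+B)\times B^{k-1}\subseteq A^k .
\]
We have $D=-D$, $B^k\subseteq D$, and
\begin{equation}\label{sizes}
\dim V\le2r^{1-c}+2r^{1-\gamma},\qquad |D|\le4r^{(k+1)\gamma}=4\sqrt r .
\end{equation}
We construct the two matrices of Lemma \ref{perturb} in three steps.

{\em Step 1: Confining the errors.} The matrix $M$ is a circulant on $A^k$, so it is a linear
combination of tensor products $T_1\otimes\dots\otimes T_k$ of translation matrices on $A$. For each
$T_\nu$ there is a matrix $S_\nu$, supported on $B$, such that $T_\nu-S_\nu$ vanishes on $U$. Then
$T_1\otimes\dots\otimes T_k-S_1\otimes\dots\otimes S_k$ vanishes on $U^{\otimes k}$. Summing, we get a
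matrix $S$, supported on $B^k$, such that $M-S$ vanishes on $U^{\otimes k}$. Since $M$ is symmetric
and $B=-B$, we may replace $S$ by $(S+S^T)/2$, and so assume that it is symmetric.

{\em Step 2: Repairing the non-edges.} Consider the matrix
\[
E_1=\sum_\nu\one_{H_\nu}\one_{H_\nu+B}^T ,
\]
indexed by $A$. It is nonnegative and supported on $H-H+B$. Its $(x,y)$ entry is at least $1$
whenever $x-y\in B$. Also $u^TE_1=0$ for all $u\in U$, because $\one_{H_\nu}\in V$. Let $E_2$ be the
circulant of $\one_B$, and let $E$ be the sum of $E_1\otimes E_2^{\otimes(k-1)}$ and its transpose. Then
$E$ is symmetric, nonnegative, supported on $D$, and vanishes on $U^{\otimes k}$. Furthermore
$E_{xy}\ge1$ whenever $x-y\in B^k$. Take $\kappa=\max_{x,y}|S_{xy}|$, and define
\[
L=M-S-\kappa E .
\]
This is a symmetric matrix that vanishes on $U^{\otimes k}$. We have $L_{xy}\le M_{xy}$ for all $x,y$,
with equality when $x-y\notin D$. In particular, $L$ is negative on every non-edge.

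{\em Step 3: Repairing the edges.} Let $\Theta'\subseteq\Theta$ consist of the $k$ axes, together with
all members of $\Theta$ that contain a nonzero point of $D$. Thus $|\Theta'|\le|D|+k$. For a direction
$\theta$, let $J_\theta$ be the circulant of $\one_\theta$. It is a direct sum of all-ones blocks, one for
each line parallel to $\theta$, so it is positive semidefinite of rank $r^{k-1}$. Let $\Pi$ be the
orthogonal projection of $\R^A$ onto $V$, and let $\Pi_\nu=I\otimes\dots\otimes\Pi\otimes\dots\otimes I$,
with $\Pi$ in position $\nu$. Define
\[
P=\sum_{\theta\in\Theta'}J_\theta+\frac12\sum_{\nu=1}^k\Pi_\nu .
\]
The matrix $\Pi_\nu$ is positive semidefinite, is supported on the $\nu$th axis, and has entries of
absolute value at most $1$. Hence $P_{xy}>0$ if $x-y$ lies in a member of $\Theta'$ (which includes
the case $x=y$), and $P_{xy}=0$ otherwise.

We check the assumptions of Lemma \ref{perturb}. The first holds because $\Theta'\subseteq\Theta$. For
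the second, let $P_{xy}=0$, so $x\ne y$. If $x$ and $y$ are not adjacent, then $L_{xy}<0$. If they are
adjacent, then $x-y\notin D$ by the definition of $\Theta'$, and so $L_{xy}=1$. For the third, recall
that the kernel of a sum of positive semidefinite matrices is the intersection of their kernels.
Therefore $\ker P\subseteq\bigcap_\nu\ker\Pi_\nu=U^{\otimes k}$, on which $L$ vanishes.

Finally, by (\ref{sizes}),
\[
\rank P\le r^{k-1}\big(|D|+k+k\dim V\big)\le C_k\,r^{k-\min\{c,\gamma\}},
\]
and the theorem holds with $c_k=\min\{c,\gamma\}/k$.
\end{proof}

\begin{note}
The set $\Theta$ is arbitrary. With $k=2$ and $|\Theta|=(r+1)/2$, the theorem covers all the strongly
regular graphs with the parameters of $P_{r^2}$ that are obtained by choosing half of the directions
of the plane. The exponent that comes out of the proof is very close to $1$, and we have not tried
to optimize it.
\end{note}

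\subsection{Sign Rank in Odd Degree}
In an extension of odd degree, $\chi$ is no longer constant on directions. For the purpose of sign
rank, a quadratic cone can replace the lines.

\begin{theorem}\label{signrank}
For every $k\ge2$ there are $c_k,C_k>0$ such that, for every odd prime power $r$, the Paley matrix
of order $q=r^k$ has sign rank at most $C_kq^{1-c_k}$.
\end{theorem}

\begin{lemma}\label{cone}
Let $q=r^k$ be odd, with $k\ge3$ odd. There is a function $f:\F_q\to\R$ such that $f(0)=0$, $f(1)>0$,
$\chi(x)f(x)\ge0$ for all $x\ne0$, and the circulant of $f$ has rank at most $q/r$.
\end{lemma}
\begin{proof}
Pick $\alpha\in\F_q\setminus\F_r$. Its degree over $\F_r$ is odd, so $1,\alpha,\alpha^2$ are linearly
independent. Let $W=\F_r+\F_r\alpha$. As $k$ is odd, $\chi$ restricts to the quadratic character of
$\F_r$. Define
\[
f(x)=\sum_{\lambda\in\F_r^*}\chi(\lambda)\,\big|\{w\in W:\lambda w^2=x\}\big| .
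\]
Then $f(0)=\sum_\lambda\chi(\lambda)=0$. For $x\neq0$, each solution of $\lambda w^2=x$ contributes
$\chi(\lambda)=\chi(x)$. This gives $\chi f\ge0$ and $f(1)>0$.

Let $\omega$ be a nontrivial additive character of $\F_r$, and $\Tr$ the trace from $\F_q$ to $\F_r$.
The Fourier coefficients of $f$ are
\[
\sum_xf(x)\,\omega(\Tr\xi x)=\sum_{\lambda\in\F_r^*}\chi(\lambda)\sum_{w\in W}\omega\big(\lambda\Tr(\xi w^2)\big)
\qquad(\xi\in\F_q).
\]
Suppose that the binary quadratic form $w\mapsto\Tr(\xi w^2)$ is nondegenerate, with diagonal form
$d_1w_1^2+d_2w_2^2$. Then the inner sum equals $\chi(\lambda d_1)\chi(\lambda d_2)\big(\sum_{t\in\F_r}\omega(t^2)\big)^2$.
This does not depend on $\lambda$, so the coefficient is zero. The form is degenerate iff
$\Tr(\xi)\Tr(\xi\alpha^2)=\Tr(\xi\alpha)^2$. As $\xi$ ranges over $\F_q$, the triple
$(\Tr\xi,\Tr\xi\alpha,\Tr\xi\alpha^2)$ is uniformly distributed in $\F_r^3$, and exactly $r^2$ triples satisfy
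this equation. So at most $q/r$ coefficients are nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signrank}]
For even $k$ this is Theorem \ref{lines}, applied to the plane over $\F_{\sqrt q}$. Let $k$ be odd.
Apply Lemma \ref{local} to the additive group of $\F_q$ with $\gamma=1/(2k)$, so that $|B|\le\sqrt r$.
Every circulant then differs from a matrix of rank at most $4q^{1-c}$ by a matrix supported on $B$.
A translation of the columns preserves both the rank and the class of circulants, so the same is
true for any translate $B'$ of $B$. Choose $B'$ with $0\notin B'$. We obtain a matrix $L$ of rank at
most $4q^{1-c}$ which agrees with $M_q$ whenever $x-y\notin B'$.

With $f$ as in Lemma \ref{cone}, put
\[
Y_{xy}=\sum_{z\in B'}\chi(z)\,f\Big(\frac{x-y}z\Big).
\]
Each summand is zero or has the sign of $\chi(x-y)$. If $x-y\in B'$, then the summand with $z=x-y$
is nonzero. Hence $L+tY$ has sign pattern $M_q$ for large $t$. Its rank is at most
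$4q^{1-c}+|B'|q/r\le4q^{1-c}+q^{1-1/(2k)}$.
\end{proof}

\section{Paley Graphs of Prime Order}\label{sec-prime}
\begin{theorem}\label{prime}
For every $\eps>0$, the primes $p\equiv1\pmod4$ for which both $\Sph(P_p)$ and the sign rank of
$M_p$ are at most $\eps p$ have positive lower density among all primes.
\end{theorem}

Over $\F_{r^2}$, the Fourier transform takes lines to lines. This reflects the fact that the Gauss
sums of characters of order dividing $r+1$ are real, which is the uniform cyclotomy of \cite{BMW}.
We shall find primes whose Gauss sums of order dividing $2m$ imitate this behavior closely, but not
exactly. The approximation takes care of a few signs, and the deviation from it, which we
prescribe, takes care of the rest. We need two lemmas, one arithmetic and one elementary.

Throughout the section $m$ is an odd prime, and a function $\theta:\Z_m\to\R$ is {\em odd} if
$\theta(-j)=-\theta(j)$. For a character $\rho$ of $\F_p^*$, its Gauss sum is
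$g(\rho)=\sum_{x\ne0}\rho(x)e(x/p)$.

\subsection{Prescribing Gauss Sums}
Let $\zeta=e(1/m)$, let $\sigma_t$ be the automorphism $\zeta\mapsto\zeta^t$ of $\Q(\zeta)$, and let
$\langle y\rangle$ denote the fractional part of $y$. Besides the basic properties of Gauss and
Jacobi sums, we use the following classical results.

\begin{theorem}\label{classical}
In the first two items, $\pi\in\Z[\zeta]$ generates a prime ideal of prime norm $p\equiv1\pmod m$, and
$\psi$ is the character of order $m$ of $\F_p^*$ given by $\psi(x)\equiv x^{-(p-1)/m}\pmod\pi$.
\begin{enumerate}
\item (Stickelberger; \cite[Ch.~14]{IR}.) For $a\not\equiv0\pmod m$, the number $g(\psi^a)^m$ lies in
$\Z[\zeta]$, and generates the same ideal as $\prod_{t=1}^{m-1}\sigma_t^{-1}(\pi)^{m\langle at/m\rangle}$.
\item (A case of Eisenstein reciprocity; \cite[Ch.~14]{IR}.) If $\pi\equiv1\pmod{2m}$, then $\psi(2)=1$.
\item (Gauss, Hasse--Davenport; \cite{BEW}.) If $p\equiv1\pmod4$ is prime, then $g(\chi)=\sqrt p$, and
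$\rho(4)g(\rho)g(\chi\rho)=g(\chi)g(\rho^2)$ for every character $\rho$ with $\rho^2\neq1$.
\item (Hecke \cite{Hec}; see \cite[Ch.~XV]{Lang}.) Let $\mathcal C$ be a nonempty open cone in
$\Q(\zeta)\otimes\R$, and $f$ a positive integer. The prime ideals of $\Z[\zeta]$ that have a generator
$\pi\in\mathcal C$ with $\pi\equiv1\pmod f$ have positive lower density, when ordered by norm.
\end{enumerate}
\end{theorem}

\begin{definition}
A prime $p\equiv1\pmod{4m}$ {\em realizes} an odd function $\theta$ if there are a character $\psi$ of
$\F_p^*$ of order $m$ and an element $x_0\in\F_p^*$ such that, for all nonzero $j\in\Z_m$,
\begin{equation}\label{gauss}
g(\psi^j)=-\sqrt p\;\psi^j(x_0)\,e^{i\theta(j)},\qquad
g(\chi\psi^j)=\sqrt p\;\psi^j(x_0)\,e^{i(\theta(2j)-\theta(j))}.
\end{equation}
\end{definition}

The next lemma is a concrete form of Weil's theorem that Jacobi sums are Hecke characters
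\cite{Weil}.

\begin{lemma}\label{realize}
Let $\Omega$ be a nonempty open subset of the space of odd functions on $\Z_m$. The primes that
realize some $\theta\in\Omega$ have positive lower density.
\end{lemma}
\begin{proof}
To an odd function $\alpha$ associate the odd function
\begin{equation}\label{theta}
\theta(j)=\sum_{t=1}^{m-1}\alpha(t)\,\langle jt/m\rangle .
\end{equation}
This linear map is invertible. Indeed, the odd Dirichlet characters $\omega$ modulo $m$ form a basis of
the complex-valued odd functions, and $\omega$ is mapped to $\bar\omega\cdot\frac1m\sum_tt\,\omega(t)$.
The last sum is nonzero because $L(1,\bar\omega)\ne0$. So the preimage $\Omega'$ of $\Omega$ is open and
nonempty.

The embeddings $\sigma_t^{-1}$, $1\le t\le(m-1)/2$, identify $\Q(\zeta)\otimes\R$ with $\C^{(m-1)/2}$. The
vectors $(y_te^{i\alpha(t)})_t$ with all $y_t>0$ and $\alpha\in\Omega'$ form an open cone. Apply Hecke's
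theorem to this cone, with $f=4m$. The prime ideals whose norm is not prime have density zero, and
each prime is the norm of at most $m-1$ ideals. So a set of primes $p$ of positive lower density
are norms of elements $\pi\equiv1\pmod{4m}$ such that
\[
\sigma_t^{-1}(\pi)=|\sigma_t^{-1}(\pi)|\,e^{i\alpha(t)}\qquad(1\le t\le m-1)
\]
for some $\alpha\in\Omega'$. (The values $t>m/2$ follow by complex conjugation.) Such a prime
satisfies $p\equiv1\pmod{4m}$. We show that it realizes the function $\theta\in\Omega$ given by
(\ref{theta}), with $\psi$ as in Theorem \ref{classical}.

Let $a$, $b$ and $a+b$ be nonzero in $\Z_m$, and consider the Jacobi sum
\[
J=\sum_{x\ne0,1}\psi^a(x)\psi^b(1-x)=\frac{g(\psi^a)g(\psi^b)}{g(\psi^{a+b})}.
\]
By Stickelberger's theorem, $J$ generates the same ideal as
\[
\eta=\prod_{t=1}^{m-1}\sigma_t^{-1}(\pi)^{\nu_t},\qquad
\nu_t=\Big\langle\frac{at}m\Big\rangle+\Big\langle\frac{bt}m\Big\rangle-\Big\langle\frac{(a+b)t}m\Big\rangle\in\{0,1\}.
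\]
Since $\nu_t+\nu_{m-t}=1$, all conjugates of $\eta$ have absolute value $\sqrt p$, as do those of $J$. By
Kronecker's theorem the unit $J/\eta$ is a root of unity, say $\pm\zeta^l$. We determine it by
reducing modulo $(1-\zeta)^2$, which divides $m$. On the one hand $\eta\equiv1$. On the other hand
$(\psi^a(x)-1)(\psi^b(1-x)-1)\equiv0$, whence
\[
J\equiv\sum_{x\ne0,1}\big(\psi^a(x)+\psi^b(1-x)-1\big)=-p\equiv-1 .
\]
As $\zeta^l\equiv1-l(1-\zeta)$, the only root of unity in $\Z[\zeta]$ congruent to $-1$ is $-1$ itself. Thus
\[
J=-\eta=-\sqrt p\;e^{i(\theta(a)+\theta(b)-\theta(a+b))}.
\]
Put $z_j=-g(\psi^j)e^{-i\theta(j)}/\sqrt p$ for $j\ne0$, and $z_0=1$. We have just shown that
$z_az_b=z_{a+b}$ when $a,b,a+b\ne0$. Also $z_az_{-a}=1$, because $g(\psi^a)g(\psi^{-a})=\psi^a(-1)p=p$. So
$j\mapsto z_j$ is a character of $\Z_m$, and $z_j=\psi^j(x_0)$ for some $x_0$. This is the first identity
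in (\ref{gauss}). Items 2 and 3 of Theorem \ref{classical} give
$g(\chi\psi^j)=\sqrt p\,g(\psi^{2j})/g(\psi^j)$, and the second identity follows.
\end{proof}

\subsection{A Sparse Weight Function}
For $w:\Z_m\to\R$ write $w(n)=\sum_j\hat w(j)e(jn/m)$. Given also an odd function $\theta$, define two
functions on $\Z_m$ by
\begin{equation}\label{phi}
\Phi_\pm(n)=\sum_{j\in\Z_m}\hat w(j)\,e(jn/m)\Big(\pm e^{i(\theta(2j)-\theta(j))}-e^{i\theta(j)}\Big).
\end{equation}
They are real, since the terms for $j$ and $-j$ are conjugate. At $\theta=0$ we have $\Phi_+=0$ and
$\Phi_-=-2w$. Our aim is to separate $\Phi_+$ strictly from $\Phi_-$, using a nonnegative $w$ that
vanishes almost everywhere.

\begin{lemma}\label{weight}
Let $h\ge2$ be an integer and $m>4h$. There are a function $w:\Z_m\to[0,\infty)$ with at most
$8h+1+m\sqrt{2/h}$ nonzero values, a number $\tau$, and a nonempty open set $\Omega$ of odd functions,
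such that for all $\theta\in\Omega$,
\[
\max_n\Phi_-(n)<\tau<\min_n\Phi_+(n).
\]
\end{lemma}
\begin{proof}
Represent residues by integers in $(-m/2,m/2)$. Let $\beta(j)=j$ for $|j|\le2h$, and $\beta(j)=0$
otherwise. Let $\Lambda$ be the set of $j$ such that $\beta(j)\ne0$ or $\beta(2j)\ne0$. Then
$\Lambda=-\Lambda$, $0\notin\Lambda$ and $|\Lambda|\le8h$. We use the Fej\'er kernel
\[
\mathcal F(n)=\sum_{|j|<h}\Big(1-\frac{|j|}h\Big)e(jn/m)=\frac{\sin^2(\pi hn/m)}{h\sin^2(\pi n/m)} .
\]
For $n\ne0$ it is at most $m^2/(4hn^2)$. So $\mathcal F(n)\ge\frac12$ for at most $1+m\sqrt{2/h}$ residues
$n$. Let $w_1$ equal $\mathcal F$ at these residues, and zero elsewhere.

The function
\[
v(n)=C-\sum_{0<|j|<h}\Big(1-\frac{|j|}h\Big)\frac{e(jn/m)}{2ij}
\]
is real, and it is nonnegative if the constant $C$ is large. Thus $(\hat v(j))_{j\in\Lambda}$ is a
nonnegative combination of the vectors $(e(-jn/m))_{j\in\Lambda}$, $n\in\Z_m$. These vectors are conjugate
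symmetric, so they lie in a real space of dimension $|\Lambda|$. By Carath\'eodory's theorem for
cones, there is $w_0\ge0$ with at most $8h$ nonzero values such that $\hat w_0=\hat v$ on $\Lambda$.

Outside $\Lambda$ we have $\beta(j)=\beta(2j)=0$. Inside $\Lambda$, the coefficient $\hat w_0(j)$ is nonzero
only for $0<|j|<h$, where $\beta(2j)=2\beta(j)=2j$. Consequently
\begin{align*}
\sum_j\hat w_0(j)\,e(jn/m)\,i\big(\beta(2j)-2\beta(j)\big)&=0,\\
\sum_j\hat w_0(j)\,e(jn/m)\,i\beta(2j)&=1-\mathcal F(n).
\end{align*}
Now take $w=w_0+sw_1$ and $\theta=s\beta$, and let $s\to0^+$ with $h$ and $m$ fixed. The last factor in
(\ref{phi}) equals $is(\beta(2j)-2\beta(j))+O(s^2)$ for the plus sign, and $-2-is\beta(2j)+O(s^2)$ for the
minus sign. Therefore
\[
\Phi_+(n)=O(s^2),\qquad
\Phi_-(n)=-2w_0(n)-s\big(1-\mathcal F(n)+2w_1(n)\big)+O(s^2).
\]
By the choice of $w_1$ we have $1-\mathcal F+2w_1\ge\frac12$ everywhere. So for small $s$ the required
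inequalities hold at $\theta=s\beta$, with $\tau=-s/4$. Fix such an $s$, and with it $w$ and $\tau$. The
inequalities are strict, so they persist in a neighborhood $\Omega$ of $s\beta$.
\end{proof}

\subsection{The Embedding}
\begin{proof}[Proof of Theorem \ref{prime}]
Choose $h$, and then a prime $m>4h$, so that $(8h+1)/m+\sqrt{2/h}\le\eps$. Let $w,\tau,\Omega$ be as in
Lemma \ref{weight}. By Lemma \ref{realize} it suffices to consider a prime $p\ge2/\eps$ that realizes
some $\theta\in\Omega$. Let $\psi$ and $x_0$ be as in (\ref{gauss}), and define $\ind:\F_p^*\to\Z_m$ by
$\psi(\xi)=e(\ind(\xi)/m)$. Put
\[
f(x)=\sum_{\xi\ne0,\ \chi(\xi)=1}w(\ind\xi)\,e(\xi x/p).
\]
The coefficients are nonnegative. They are invariant under $\xi\mapsto-\xi$, since $\chi(-1)=\psi(-1)=1$.
Each value of $\ind$ is taken by $(p-1)/(2m)$ squares. So the circulant of $f$ is real and positive
semidefinite, and its rank $d$ satisfies
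\[
d\le\eps m\cdot\frac{p-1}{2m}\le\frac{\eps p}2 .
\]
For $x\neq0$ we have $\sum_{\xi\ne0}\rho(\xi)e(\xi x/p)=\bar\rho(x)g(\rho)$ for every character $\rho$,
where the trivial character has Gauss sum $-1$. Writing the indicator of the squares as $(1+\chi)/2$
and expanding $w$, we get
\[
f(x)=\frac12\sum_{j\in\Z_m}\hat w(j)\,\psi^{-j}(x)\big(g(\psi^j)+\chi(x)g(\chi\psi^j)\big).
\]
The term $j=0$ is $\frac12\hat w(0)(\chi(x)\sqrt p-1)$. Substituting (\ref{gauss}) in the other terms
yields
\[
f(x)=\frac{\sqrt p}2\,\Phi_\pm\big(\ind(x_0/x)\big)+\frac{\sqrt p-1}2\,\hat w(0),
\]
where the sign is that of $\chi(x)$. Let $t=\frac{\sqrt p}2\tau+\frac{\sqrt p-1}2\hat w(0)$. By Lemma
\ref{weight}, $f>t$ on the nonzero squares and $f<t$ on the nonsquares. Also $f(0)\ge f(1)>t$.

Take vectors $v_x\in\R^d$ with $\langle v_x,v_y\rangle=f(x-y)$. Then $\|v_x-v_y\|^2=2f(0)-2f(x-y)$ is less
than $2f(0)-2t$ on the edges of $P_p$, and greater on the non-edges. After scaling, this shows that
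$\Sph(P_p)\le d$. The matrix $(f(x-y)-t)_{x,y}$ has sign pattern $M_p$, and rank at most $d+1\le\eps p$.
\end{proof}

\section{Conclusion and Open Problems}
For square $q$, the sphericity of $P_q$ is now known to lie between $\Omega(q^{1/2})$ and $O(q^{1-c})$.
What is the right exponent? Could the spectral bound of \cite{BL} be essentially tight for these
graphs?

For prime orders we have shown that $\liminf\Sph(P_p)/p=0$, but our primes are special, and the
proof gives no power saving. Is $\Sph(P_p)=o(p)$ as $p$ ranges over all primes that are $1$ modulo
$4$? Our results leave open the possibility that the sphericity is linear along some other
sequence of primes. They do show that any proof of this must use a property of $p$ that fails for a
positive proportion of the primes.

In odd extension degree we have bounded the sign rank only. The circulant in Lemma \ref{cone} has
zero trace, so it is not positive semidefinite. Is there a semidefinite substitute, or do
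sphericity and sign rank behave differently for $P_{r^3}$?

Finally, the problem behind the conjecture remains: to find an explicit family of quasi-random
graphs of linear sphericity. Theorem \ref{lines} rules out many algebraic candidates. It would be
interesting to decide whether a Cayley graph of $\Z_n$ with a random generating set has linear
sphericity.

\end{document}
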